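\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{defn}{Definition}
\newtheorem*{hyp}{Hypotheses}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\ip}[2]{\langle #1|#2\rangle}

\title{Necessary and sufficient conditions for the exponential stability of second order evolutionary problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

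\begin{document}
\maketitle

\begin{abstract}
We determine all material laws for which a second order evolutionary problem is exponentially stable for every boundedly invertible spatial operator. The criterion is stated in terms of numerical ranges. For integro-differential equations it gives necessary and sufficient conditions on operator-valued kernels, which need be neither selfadjoint nor commuting. An example shows that positivity on the imaginary axis is not enough. For the wave equation with memory and delay we find the exact threshold for the delay coefficient.
\end{abstract}

{\footnotesize\noindent\textbf{Keywords and phrases:} Exponential stability, evolutionary equations, numerical range, integro-differential equations, delay.

\noindent\textbf{Mathematics subject classification:} 35B40; 45K05; 47A12; 47N20}

\section{Introduction}

In the theory of evolutionary equations, founded by Picard \cite{Picard} (see also \cite{STW}), the properties of a medium are encoded in an analytic operator-valued function of the time-derivative $\partial_0$. Damping, memory and delay are thereby handled in the same way. A problem of second order has the form
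\begin{equation}\label{eq:intro}
(T(\partial_0)+C^*C)u=f,
\end{equation}
where $T$ describes the material and $C$ is a boundedly invertible spatial operator.

Trostorff \cite[Propositions 3.4, 3.6]{T15} proved that \eqref{eq:intro} is exponentially stable for every $C$ if $z^{-1}T(z)$ satisfies certain strict accretivity conditions on half-planes reaching beyond the imaginary axis. He applied this to
\begin{equation}\label{eq:wave}
\partial_0^2u-(1-k*)\Delta u+\kappa\tau_{-h}\partial_0u=f,
\end{equation}
where $\tau_{-h}$ is the delay by $h>0$. Suppose that the operators $k(s)$ are selfadjoint and commute, that a weighted $L_1$-norm of $k$ is less than one, and that the Laplace transform of $k$ satisfies a sign condition on a half-plane. Then \eqref{eq:wave} is exponentially stable for $|\kappa|$ below some unspecified $\kappa_0>0$ \cite[Theorem 4.3]{T15}. This generalized results for scalar kernels in \cite{ANP,CS,Pruss}. The explicit bound for $\kappa$ in \cite{ANP} tends to zero as $h\to\infty$. Later, the smallness of $k$ was relaxed in \cite[Condition 2.3.8]{T17}, again for selfadjoint kernels, and related stability results for systems of Maxwell type were given in \cite{W1,W2}. These are all sufficient conditions.

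The purpose of this article is to find the exact conditions. We show that \eqref{eq:intro} is exponentially stable for every $C$ \emph{if and only if} the numerical range of $T(z)$ stays away from the negative real axis for $\Re z\ge0$, in a quantitative way at high frequencies (Theorem \ref{thm:main}). For the kernels, selfadjointness and commutativity turn out to be superfluous. What remains is a sign condition on the imaginary axis and an asymptotic condition near that axis, tested on weakly null sequences only. Under the smallness assumption of \cite{T15} both are necessary (Theorem \ref{thm:kernel}), and the second cannot be restricted to the axis itself (Example \ref{ex:counter}). For \eqref{eq:wave} we identify the optimal $\kappa_0$ for each $h$, and a number $\kappa_*>0$ such that stability holds for all $h$ precisely when $|\kappa|<\kappa_*$ (Theorem \ref{thm:wave}).

Several ingredients have predecessors. The use of numerical ranges to locate spectra of products is classical \cite{Williams}, and converse statements for matrices can be found in \cite{BJ}. The sign condition on the axis is Graffi's inequality of linear viscoelasticity, whose relevance for the stability of tensor-valued models is known from \cite{FL}. Spectral radius tests for robustness with respect to delays appear in \cite{CL,LRW} for matrix-valued transfer functions. For monotone scalar kernels, exponential decay has been studied in \cite{Pruss} and, in the history space setting, in \cite{CP,Pata}, where the positive result of \cite{Pata} excludes kernels whose derivative vanishes almost everywhere. Our Theorem \ref{thm:monotone} includes such kernels. The quantifier ``for every $C$'' matters in the operator-valued case: for a single $C$, memory on a part of the domain can suffice \cite{Gagnon}, and we give no explicit criterion for that situation. For a fixed system with completely monotone memory in the velocity, characterizations of a different kind are obtained in \cite{Bomisso}.

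Section 2 fixes the framework and reduces stability to a resolvent estimate. Subsection 3.1 contains the abstract characterization, and Subsection 3.2 treats convolution kernels. The delay is added in Section 4.

Hilbert spaces are complex, and $\ip{\cdot}{\cdot}$ is linear in the second argument. For $S\in L(H)$ we write $\Re S=\frac12(S+S^*)$, $\Im S=\frac1{2\i}(S-S^*)$ and $W(S)=\{\ip{x}{Sx}\,|\,|x|=1\}$. Weak convergence is denoted by $\rightharpoonup$, and $\langle z\rangle=1+|z|$.

\section{Evolutionary problems}

\subsection{Functions of the time-derivative}

For $\rho\in\R$ let $H_\rho(\R;H)=L_2(\R,e^{-2\rho t}\d t;H)$. The Fourier--Laplace transform maps this space unitarily onto $L_2(\R;H)$ and turns $\partial_0$ into multiplication by $z=\rho+\i t$. If $S$ is an operator-valued function, $S(\partial_0)$ is the operator corresponding to multiplication by $S(\rho+\i t)$. Thus $\partial_0^2M(\partial_0^{-1})$ in \cite{T15} is $T(\partial_0)$ with $T(z)=z^2M(z^{-1})$. We use two known facts.
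\begin{enumerate}[(F1)]
\item If $S$ is bounded and analytic on $\C_{\Re>\mu}$, then $S(\partial_0)$ is bounded and causal on $H_\rho$ for each $\rho>\mu$, and its realizations for two such weights agree on the intersection of the spaces (Paley--Wiener theorem and \cite[Lemma 3.6]{T13}).
\item Every bounded operator on $H_\mu(\R_{\ge0};H)$ commuting with the right translations acts on Laplace transforms as multiplication by a bounded analytic function on $\C_{\Re>\mu}$ \cite{Weiss}.
\end{enumerate}

\subsection{Well-posedness and the resolvent criterion}

Let $\alpha>0$, and let $T:\C_{\Re>-\alpha}\to L(H)$ be analytic with $\sup_z\langle z\rangle^{-2}\|T(z)\|<\infty$. This includes all second order material laws of \cite{T15}. The letter $C$ always denotes a densely defined, closed, boundedly invertible operator from $H$ to a Hilbert space $H_1$. To cover equations in divergence form, we allow a bounded analytic coefficient $E:\C_{\Re>-\alpha}\to L(H_1)$ with $\Re E(z)\ge c>0$. We consider
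\begin{equation}\label{eq:P}
P(\partial_0)u=f,\qquad P(z)=T(z)+C^*E(z)C.
\end{equation}

\begin{defn}
Problem \eqref{eq:P} is \emph{well-posed} if for some $\rho_0\geq0$ the operators $P(z)$, $\Re z>\rho_0$, are boundedly invertible and $\langle z\rangle\|P(z)^{-1}\|$ is bounded there. The solution for $f\in H_\rho$, $\rho>\rho_0$, is then $u=P^{-1}(\partial_0)f$. A well-posed problem is \emph{exponentially stable} if there is $\nu>0$ such that $u,\partial_0u,Cu\in H_{-\nu}$ whenever $f\in H_{-\nu}\cap H_\rho$.
\end{defn}

This is the notion of \cite[Remark 3.2]{T15}. The next statement is the second order form of \cite[Theorem 2.7]{T15}.

\begin{prop}\label{prop:res}
Problem \eqref{eq:P} is exponentially stable if and only if there is $\nu\in\,]0,\alpha]$ such that $P(z)$ is boundedly invertible for $\Re z>-\nu$ and
\begin{equation}\label{eq:res}
\sup_{\Re z>-\nu}\langle z\rangle\|P(z)^{-1}\|<\infty .
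\end{equation}
\end{prop}

\begin{proof}
Put $B(z)=C^{-1}E(z)^{-1}(C^*)^{-1}$. Then $P(z)$ is boundedly invertible exactly when $1+B(z)T(z)$ is, and $P^{-1}=(1+BT)^{-1}B$. Assume \eqref{eq:res}. Since
\[
c|Cx|^2\le|P(z)x||x|+\|T(z)\||x|^2,
\]
the analytic functions $P^{-1}$, $zP^{-1}$ and $CP^{-1}=E^{-1}(C^*)^{-1}(1-TP^{-1})$ are bounded on $\C_{\Re>-\nu}$. Stability with any rate below $\nu$ follows from (F1).

Conversely, assume stability with rate $\nu$. By causality, $f\mapsto u$ and $f\mapsto\partial_0u$ map $H_{-\nu}(\R_{\ge0};H)$ into itself. These maps commute with right translations. They are closed, being continuous in $H_\rho$, and hence bounded. By (F2), $P^{-1}$ has an analytic extension $R$ to $\C_{\Re>-\nu}$ with $\langle z\rangle\|R(z)\|$ bounded. The identities $(1+BT)R=B=R(1+TB)$ persist for $\Re z>-\min\{\nu,\alpha\}$. They say that $R(z)$ is a right and a left inverse of $P(z)$.
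\end{proof}

\section{Exponential decay for every spatial operator}

In this section $H$ is infinite-dimensional.

\subsection{The abstract problem}

Let $E=1$. Only $A=C^*C$ enters the problem, and every selfadjoint $A\ge\delta>0$ arises in this way, with $C=A^{1/2}$. We begin with two ways of constructing such operators.

\begin{lem}\label{lem:rank}
Let $S\in L(H)$, $|x|=1$, $\lambda>\delta>0$ and $w=-Sx+(\ip{x}{Sx}+\lambda-\delta)x$. Then $A=\delta+(\lambda-\delta)^{-1}\ip{w}{\cdot}\,w$ is selfadjoint, $A\ge\delta$, and
\[
(S+A)x=(\ip{x}{Sx}+\lambda)x .
\]
\end{lem}

\begin{proof}
We have $\ip{x}{w}=\lambda-\delta$, so that $Ax=\delta x+w$.
\end{proof}

\begin{lem}\label{lem:baire}
Let $x_n,y_n\in H$ satisfy $|x_n|=1$, $0<\ip{x_n}{y_n}\to\infty$ and $y_n/|y_n|\rightharpoonup0$, and let $\varepsilon_n>0$. Then there is an injective $B\in L(H)$, $B\ge0$, with $|By_n-x_n|<\varepsilon_n$ for infinitely many $n$. If $H$ is separable, $B$ can be chosen compact.
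\end{lem}

\begin{proof}
We may assume that $H$ is separable, taking $B=1$ on the orthogonal complement of the closed span of the $x_n,y_n$ otherwise. Let $\mathcal K$ be the complete metric space of compact non-negative operators with the operator norm. The sets
\[
U_j=\{B\in\mathcal K\,|\,|By_n-x_n|<\varepsilon_n\text{ for some }n\ge j\}
\]
are open. To see that they are dense, let $B\in\mathcal K$, let $\Pi_n$ be the orthogonal projection onto $\C y_n$, and put
\[
B_n=(1-\Pi_n)B(1-\Pi_n)+\frac{\ip{x_n}{\cdot}\,x_n}{\ip{x_n}{y_n}}\in\mathcal K.
\]
Then $B_ny_n=x_n$ and $\|B_n-B\|\le2\|B\Pi_n\|+\ip{x_n}{y_n}^{-1}$. This tends to $0$, because $B$ is compact and $y_n/|y_n|\rightharpoonup0$.

Let $(\phi_i)$ be dense in $H$. The sets $V_{ij}=\{B\in\mathcal K\,|\,\dist(\phi_i,R(B))<1/j\}$ are open. They are dense as well, since they contain $B+\varepsilon B_*$ for all $B\in\mathcal K$, $\varepsilon>0$ and injective $B_*\in\mathcal K$. By Baire's theorem some $B$ lies in all $U_j$ and all $V_{ij}$. It has dense range and is therefore injective.
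\end{proof}

We abbreviate $d(w)=\dist(w,]-\infty,0])$ for $w\in\C$.

\begin{thm}\label{thm:main}
Problem \eqref{eq:intro} is exponentially stable for every $C$ if and only if the following two conditions hold.
\begin{enumerate}
\item[\rm(N1)] $\overline{W(T(z))}\,\cap\,]-\infty,0[\;=\emptyset$ for each $z$ with $\Re z\ge0$.
\item[\rm(N2)] Whenever $|z_n|\to\infty$, $\liminf\Re z_n\ge0$, $|x_n|=1$ and
\begin{equation}\label{eq:weak}
\frac{T(z_n)x_n}{|z_n|+|T(z_n)x_n|}\rightharpoonup0,
\end{equation}
we have $\liminf|z_n|^{-1}d(\ip{x_n}{T(z_n)x_n})>0$.
\end{enumerate}
\end{thm}

\begin{proof}
Step 1: The conditions are sufficient. Fix $A\ge\delta>0$. We claim that for some $\nu,c>0$
\begin{equation}\label{eq:lower}
|P(z)x|\ge c\langle z\rangle|x|\qquad(\Re z>-\nu,\ x\in D(A)).
\end{equation}
Otherwise there are $z_n$ with $\liminf\Re z_n\ge0$ and unit vectors $x_n\in D(A)$ with $|P(z_n)x_n|=o(\langle z_n\rangle)$. With $\lambda_n=\ip{x_n}{Ax_n}\ge\delta$ this gives
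\[
\ip{x_n}{T(z_n)x_n}+\lambda_n=o(\langle z_n\rangle).
\]
If a subsequence of $(z_n)$ converges to $z$, then $\overline{W(T(z))}$ meets $]-\infty,-\delta]$, contrary to (N1). So $|z_n|\to\infty$. The vectors $w_n$ in \eqref{eq:weak} are bounded, and
\[
A^{-1}w_n=\frac{A^{-1}P(z_n)x_n-x_n}{|z_n|+|T(z_n)x_n|}\to0.
\]
As $A^{-1}$ is selfadjoint with dense range, $w_n\rightharpoonup0$. This contradicts (N2) and proves \eqref{eq:lower}.

By (N1), the compact set $\overline{W(T(0))}$ has positive distance from $]-\infty,-\delta]$. Hence $P(0)$ and $P(0)^*=T(0)^*+A$ are bounded below, and $P(0)$ is boundedly invertible. By \eqref{eq:lower} and the Neumann series, the set of $z$ at which $P(z)$ is boundedly invertible is open and closed in $\C_{\Re>-\nu}$. It is thus the whole half-plane, and Proposition \ref{prop:res} applies.

Step 2: (N1) is necessary. Let $\Re z\ge0$, $S=T(z)$, and suppose that $\ip{x_n}{Sx_n}\to-\lambda<0$ for unit vectors $x_n$. We construct $A$ such that $S+A$ is not boundedly invertible. If $W(S)$ contains a negative number, Lemma \ref{lem:rank} does this directly. Otherwise the convex sets $W(S)$ and $]-\infty,0[$ are separated by a line. This line passes through $-\lambda$, so it is the real axis. Thus $\Im S$ is semidefinite, and consequently $(\Im S)x_n\to0$. We may assume $x_n\rightharpoonup x$. Then $(\Im S)x=0$, so $\ip{x}{Sx}$ is real and hence non-negative. Therefore
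\[
\ip{x_n-x}{S(x_n-x)}\to-\lambda-\ip{x}{Sx}<0.
\]
Normalizing a subsequence of $(x_n-x)$, we get unit vectors $u_n\rightharpoonup0$ with $\ip{u_n}{Su_n}\to-\mu<0$.

Define unit vectors $e_j$ recursively: project $u_n$ onto the orthogonal complement of $\{e_i,Se_i,S^*e_i,S^*Se_i\,|\,i<j\}$ and normalize, with $n$ so large that $|\ip{e_j}{Se_j}+\mu|<1/j$. The spaces $\operatorname{span}\{e_j,Se_j\}$ are then mutually orthogonal. Let $A_j$ be the operator of Lemma \ref{lem:rank} for $x=e_j$, $\lambda=\mu$, $\delta=\mu/2$. The operators $A_j-\delta$ are uniformly bounded and supported on these spaces. So $A=\delta+\sum_j(A_j-\delta)$ is bounded and selfadjoint, $A\geq\delta$, and $|(S+A)e_j|<1/j$.

Step 3: (N2) is necessary. If it fails, we have sequences as in (N2) and $\lambda_n\ge0$ with $\ip{x_n}{v_n}+\lambda_n=o(|z_n|)$, where $v_n=T(z_n)x_n$. After passing to a subsequence, one of two cases occurs. If $\inf|v_n|/|z_n|>0$, we put
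\[
y_n=-v_n+\big(\ip{x_n}{v_n}+\lambda_n+|z_n|^{1/2}\big)x_n .
\]
If $|v_n|=o(|z_n|)$, we choose an orthonormal sequence $(e_n)$ with $e_n\perp x_n$ and put
\[
y_n=|z_n|^{1/2}x_n+|z_n|^{3/4}e_n.
\]
In both cases $|v_n+y_n|=o(|z_n|)$ and $\ip{x_n}{y_n}\ge|z_n|^{1/2}$. Moreover $y_n/|y_n|\rightharpoonup0$, in the first case by \eqref{eq:weak}. Take $B$ from Lemma \ref{lem:baire} with $\varepsilon_n=\langle z_n\rangle^{-2}$, and let $A=B^{-1}$. Along a subsequence, $|By_n|\to1$ and
\[
P(z_n)By_n=v_n+y_n+T(z_n)(By_n-x_n)=o(|z_n|).
\]
Hence \eqref{eq:res} fails for every $\nu>0$.
\end{proof}

Numerical ranges also give the best decay rate and the best constant that hold uniformly in $C$.

\begin{cor}\label{cor:uniform}
Let $\delta,c>0$ and $0<\nu\le\alpha$. The following statements are equivalent.
\begin{enumerate}[(i)]
\item For all $C$ with $C^*C\ge\delta$ and all $z\in\C_{\Re>-\nu}$, the operator $P(z)$ is boundedly invertible with $\langle z\rangle\|P(z)^{-1}\|\le1/c$.
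\item $\dist(W(T(z)),]-\infty,-\delta])\ge c\langle z\rangle$ for all $z\in\C_{\Re>-\nu}$.
\end{enumerate}
\end{cor}

\begin{proof}
Lemma \ref{lem:rank} shows that (i) implies (ii). Under (ii) we have $|\ip{x}{P(z)x}|\ge c\langle z\rangle|x|^2$, and likewise for $P(z)^*$. This gives (i).
\end{proof}

\begin{rem}
In \cite[Propositions 3.4, 3.6]{T15} one has $T(0)=0$, and for each $\delta>0$ there are $c,\nu>0$ with $\Re z^{-1}T(z)\ge c$ for $\Re z>-\nu$, $|z|>\delta$. For such $z$, $|x|=1$ and $\lambda\ge0$ we get
\[
|\ip{x}{T(z)x}+\lambda|\ge|z|\big(c+\lambda|z|^{-2}\Re z\big).
\]
Only $\lambda\le\|T(z)\|$ is relevant for $d$, so (N1) and (N2) follow. In particular, the further assumption $z^{-1}T(z)\to0$ as $z\to0$, made in \cite[Proposition 3.6]{T15}, is not needed.
\end{rem}

\subsection{Convolution kernels}

We turn to
\begin{equation}\label{eq:volterra}
\partial_0^2u+(1-k*)C^*Cu=f
\end{equation}
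with $k:\R_{\ge0}\to L(H)$, and write
\[
K(z)=\int_0^\infty e^{-zs}k(s)\d s,\qquad N(z)=1-K(z),\qquad n_y(z)=\ip{y}{N(z)y}.
\]

\begin{hyp}
There is $\alpha>0$ with the following properties.
\begin{enumerate}[(a)]
\item $k$ is weakly measurable, $\|k(\cdot)\|$ is measurable, and $|k|_{1,-\alpha}=\int_0^\infty e^{\alpha s}\|k(s)\|\d s<\infty$.
\item $N(z)$ is boundedly invertible for $\Re z>-\alpha$, with uniformly bounded inverses.
\end{enumerate}
\end{hyp}

These are assumed from now on. They allow us to read \eqref{eq:volterra} as \eqref{eq:intro} with $T(z)=z^2N(z)^{-1}$ and right-hand side $N^{-1}(\partial_0)f$. We call $k$ \emph{coercive} if $\Re N(z)\ge c>0$ for $\Re z>-\alpha$. The assumption $|k|_{1,-\alpha}<1$ of \cite{T15} implies coercivity, which implies (b).

For scalar $k$, Hypothesis (b) excludes only unstable cases. If $N(z_0)=0$ with $\Re z_0\ge0$, then by Hurwitz's theorem $z^2+\lambda N(z)$ has zeros converging to $z_0$ as $\lambda\to\infty$. If there is no such $z_0$, then (b) holds for small $\alpha$ by the Riemann--Lebesgue lemma.

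\begin{thm}\label{thm:kernel}
Consider the following conditions.
\begin{enumerate}
\item[\rm(K1)] $\Re K(0)\le1$, and for each $t\in\R\setminus\{0\}$ there is $c(t)>0$ with $t\Im K(\i t)\le-c(t)$.
\item[\rm(K2)] $\limsup t_n\Im\ip{y_n}{K(\rho_n+\i t_n)y_n}<0$ whenever $\rho_n\to0$, $|t_n|\to\infty$, $|y_n|=1$ and $y_n\rightharpoonup0$.
\end{enumerate}
If they hold, then \eqref{eq:volterra} is exponentially stable for every $C$. If $k$ is coercive, the converse is true as well.
\end{thm}

\begin{proof}
For $|y|=1$ and $x=N(z)y/|N(z)y|$ we have
\[
T(z)x=\frac{z^2y}{|N(z)y|},\qquad\overline{\ip{x}{T(z)x}}=\frac{\bar z^2n_y(z)}{|N(z)y|^2}.
\]
Every unit vector $x$ is of this form, and $|N(z)y|$ lies between two positive constants. So, without any coercivity, Theorem \ref{thm:main} says that stability for every $C$ is equivalent to the following pair of conditions.
\begin{enumerate}
\item[(N1$'$)] $\overline{W(\bar z^2N(z))}\,\cap\,]-\infty,0[\;=\emptyset$ for $\Re z\ge0$.
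\item[(N2$'$)] $\liminf|z_n|^{-1}d(\bar z_n^2n_{y_n}(z_n))>0$ if $|z_n|\to\infty$, $\liminf\Re z_n\ge0$, $|y_n|=1$, $y_n\rightharpoonup0$.
\end{enumerate}
For $z=\rho+\i t$ with $|\rho|\le1\le|t|$ we also note, uniformly in $y$,
\begin{align}
t^{-1}\Im(\bar z^2n_y(z))&=t\Im\ip{y}{K(z)y}+O(|\rho|),\label{eq:im}\\
\Re(\bar z^2n_y(z))&=-t^2\Re n_y(z)+O(|t|).\label{eq:re}
\end{align}

Assume (K1) and (K2). Letting $t\to0$ from both sides in (K1) shows that $N(0)$ is selfadjoint. It is non-negative and invertible, so $N(0)\ge c_0>0$. The function $\phi(z)=(n_y(z)-n_y(0))/z$ is analytic on $\C_{\Re>-\alpha}$ and vanishes at infinity, and $\Re\phi(\i t)=t^{-1}\Im n_y(\i t)\ge0$. By the minimum principle $\Re\phi\ge0$ on the right half-plane, whence
\begin{equation}\label{eq:pr}
\Re(\bar zn_y(z))\ge c_0\Re z\qquad(\Re z\ge0).
\end{equation}
For $\lambda\ge0$ and $\Re z>0$ it follows that
\begin{equation}\label{eq:interior}
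|\bar z^2n_y(z)+\lambda|=|z|\,|\bar zn_y(z)+\lambda/\bar z|\ge c_0|z|\Re z.
\end{equation}
This gives (N1$'$) for $\Re z>0$. On the imaginary axis (N1$'$) is immediate from (K1). If (N2$'$) failed, we would have $d(\bar z_n^2n_{y_n}(z_n))=o(|z_n|)$ along some admissible sequence. Then $\Re z_n\to0$ by \eqref{eq:interior}, and \eqref{eq:im} would contradict (K2).

Now let $k$ be coercive, and assume (N1$'$) and (N2$'$). Clearly $\Re K(0)\le1$. Fix $t>0$ and $|y|=1$. The function
\[
\psi(\varphi)=\operatorname{Arg}n_y(te^{\i\varphi})-2\varphi\qquad(0\le\varphi\le\pi/2)
\]
is continuous, $\psi(0)>-\pi/2$, and by (N1$'$) it omits the value $-\pi$. Thus $\psi(\pi/2)>-\pi$, which means $\Im n_y(\i t)>0$. If the infimum over $y$ were zero, the numbers $-t^2n_y(\i t)$ would accumulate at a negative real number, contrary to (N1$'$). The case $t<0$ is symmetric, and (K1) follows.

Suppose that (K2) fails, and put $g_n(\rho)=t_n\Im\ip{y_n}{K(\rho+\i t_n)y_n}$. For a subsequence we have $\liminf g_n(\rho_n)\ge0$, while $g_n(0)<0$ by (K1). The intermediate value theorem provides $\rho_n'$ between $0$ and $\rho_n$ with $g_n(\rho_n')\to0$. By \eqref{eq:im}, \eqref{eq:re} and coercivity, (N2$'$) then fails at $z_n=\rho_n'+\i t_n$.
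\end{proof}

\begin{example}
Hypothesis (f) of \cite{T15} requires $t\Im K(\rho+\i t)\le-g(\rho)\le0$ for $|t|>\delta$ and all $\rho>-\alpha$, where $\delta>0$ is arbitrary and $g$, depending on $\delta$, is continuous and positive at $0$. Together with $|k|_{1,-\alpha}<1$ it implies (K1) and (K2). Here are two coercive kernels that satisfy (K1) and (K2) but not the hypotheses of \cite{T15}.
\begin{enumerate}[(a)]
\item $k(s)=e^{-s}B_1+e^{-2s}B_2$ with non-commuting $B_1,B_2\ge0$ such that $B_1+B_2\ge c>0$ and $\|B_1\|+\|B_2\|<1$. The values of $k$ do not commute.
\item $k(s)=\frac12e^{-s}(1-\Pi+s\Pi)$ with an orthogonal projection $\Pi\neq0$ of finite rank. Here $t\Im K(\rho+\i t)\to-\frac12(1-\Pi)$ as $|t|\to\infty$, so (f) fails.
\end{enumerate}
\end{example}

For scalar kernels, the Dirichlet Laplacian already detects every violation of the criterion. We need an elementary lemma.

\begin{lem}\label{lem:phase}
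If $|t_j|\to\infty$ and $|\omega|=1$, there is $h>0$ such that $e^{-\i ht_j}\to\omega$ along a subsequence.
\end{lem}

\begin{proof}
The sets $\{h>0\,|\,|e^{-\i ht_j}-\omega|<1/m\text{ for some }j\ge m\}$, $m\in\mathbb N$, are open and dense in $\R_{>0}$. Apply Baire's theorem.
\end{proof}

\begin{cor}\label{cor:cubes}
Let $k$ be scalar and $n\ge1$. Then \eqref{eq:volterra} is exponentially stable for every $C$ if and only if it is so for the Dirichlet Laplacian on every cube $]0,L[^n$.
\end{cor}

\begin{proof}
If (N1) fails, then $T(z)=-\lambda<0$ for some $z$ with $\Re z\ge0$, and we choose $L$ with $n\pi^2/L^2=\lambda$. If (N2) fails, then $T(z_j)+\lambda_j=o(|z_j|)$ for some $\lambda_j\ge0$ and $|z_j|\to\infty$ with $\liminf\Re z_j\ge0$. Here $\lambda_j$ is comparable to $|z_j|^2$. Lemma \ref{lem:phase} gives $L>0$ and $m_j\in\mathbb N$ with $\sqrt{\lambda_j}-\pi m_j/L\to0$ along a subsequence. The eigenvalues $\pi^2(m_j^2+n-1)/L^2$ differ from $\lambda_j$ by $o(|z_j|)$. In both cases \eqref{eq:res} fails on the cube.
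\end{proof}

By analogy with the Gearhart--Pr\"uss theorem, one may hope that $\rho_n=0$ is enough in (K2). This is false, even for continuous scalar kernels.

\begin{example}\label{ex:counter}
For $j\ge1$ let $t_j=4^j$, $\omega_j=(t_j^2-1)^{1/2}$, $g_j(s)=\omega_j^{-1}e^{-s}\sin(\omega_js)$ and
\[
k_j=2^{j+1}(g_j-2g_j'*g_j).
\]
From $|g_j(s)|\le e^{-s}/\omega_j$ and $|g_j'(s)|\le e^{-s}t_j/\omega_j$ we get $|k_j(s)|\le c\,2^{-j}(1+s)e^{-s}$. Hence $k(s)=\varepsilon(e^{-s}+\sum_jk_j(s))$ is real and continuous, and $|k|_{1,-1/2}<1$ for small $\varepsilon>0$. The Laplace transform of $g_j$ is $(z^2+2z+t_j^2)^{-1}$, which yields
\[
zK(z)=\varepsilon\Big(\frac z{1+z}+\sum_j2^jq(\zeta_j(z))\Big),\qquad q(\zeta)=\frac\zeta{(1+\zeta)^2},\quad\zeta_j(z)=\frac{z^2+t_j^2}{2z}.
\]
Since $\zeta_j(\i t)$ is imaginary and $\Re q(\i\xi)=2\xi^2/(1+\xi^2)^2\geq0$, we have
\[
t\Im K(\i t)=-\Re(\i tK(\i t))\le-\varepsilon\frac{t^2}{1+t^2}\qquad(t\in\R).
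\]
So (K1) holds, and so does (K2) with $\rho_n=0$.

Now take $z_j=-2^{-j/2}+\i t_j$, $j\ge3$. Then $\zeta_j(z_j)=-2^{-j/2}(1+o(1))$, and the $j$-th summand equals $-2^{j/2}(1+o(1))$. For $l\ne j$ we have $|\zeta_l(z_j)|\ge\frac3{16}\max\{t_l,t_j\}\ge3$, so the $l$-th summand has modulus at most $12\cdot2^{-l}$. Thus $\Re(z_jK(z_j))\to-\infty$, that is, $t_j\Im K(z_j)\to+\infty$, and (K2) fails. By Theorem \ref{thm:kernel} and Corollary \ref{cor:cubes}, in every dimension there is a cube on which the wave equation with this kernel is not exponentially stable.
\end{example}

For monotone kernels the imaginary axis does suffice, and the criterion is Cram\'er's condition for the measure $-\mathrm dk$.

\begin{thm}\label{thm:monotone}
Let $k:\R_{>0}\to\R_{\ge0}$ be non-increasing with $|k|_{1,-\alpha}<1$. Let $\mu$ be the measure with $k(s)=\mu(]s,\infty[)$ almost everywhere, and put $\Phi(t)=\int(1-\cos ts)\d\mu(s)$.
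\begin{enumerate}[(a)]
\item Problem \eqref{eq:volterra} is exponentially stable for every $C$ if and only if $\liminf_{t\to\infty}\Phi(t)>0$.
\item If $k$ is bounded, then \eqref{eq:volterra} is exponentially stable for a given $C$ if and only if $\inf_{\lambda\in\sigma(C^*C)}\Phi(\sqrt\lambda)>0$.
\end{enumerate}
\end{thm}

\begin{proof}
Fubini's theorem gives $F(z):=zK(z)=\int(1-e^{-zs})\d\mu(s)$ and $\int(e^{\alpha s}-1)\d\mu(s)<\infty$. So $F'$ is bounded for $\Re z\ge-\alpha/2$, and $\Re F(\i t)=\Phi(t)$.

(a) We have $t\Im K(\rho+\i t)=-\Phi(t)+O(|\rho|)$ for small $\rho$, uniformly in $t$. Hence (K2) is the stated condition. It implies (K1), because $\Phi(t_0)=0$ forces $\Phi(jt_0)=0$ for all $j\in\mathbb N$. Apply Theorem \ref{thm:kernel}.

(b) Put $p(z,\lambda)=z^2+\lambda N(z)$. By the spectral theorem, stability means that $|p(z,\lambda)|\ge c\langle z\rangle$ for $\lambda\in\sigma(C^*C)$ and $z$ in some half-plane $\C_{\Re>-\nu}$. As $\mu$ is finite, $|F(\i t)|^2\le2\mu(\R_{>0})\Phi(t)$. The identity $|p(\i\sqrt\lambda,\lambda)|=\sqrt\lambda\,|F(\i\sqrt\lambda)|$ therefore shows necessity.

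Conversely, suppose $p(z_j,\lambda_j)=o(\langle z_j\rangle)$ with $\lambda_j\in\sigma(C^*C)$ and $\liminf\Re z_j\ge0$. Since $|N|$ lies between positive constants, the $z_j$ stay away from $0$ and $\lambda_j$ is comparable to $|z_j|^2$. The proof of \eqref{eq:pr} needs only $N(0)>0$ and $\Phi\ge0$. So $|p(z,\lambda)|\ge|z|\Re z$ for $\Re z\ge0$, and therefore $\Re z_j\to0$. The function $p(z,\lambda_j)/z=z+\lambda_j/z-\lambda_jF(z)/z^2$ has a uniformly bounded derivative between $z_j$ and $\i t_j$, where $t_j=\Im z_j$. Consequently
\[
\i(t_j-\lambda_j/t_j)+\lambda_jt_j^{-2}F(\i t_j)\to0.
\]
Taking real parts gives $\Phi(t_j)\to0$. Hence $F(\i t_j)\to0$, and then $|t_j|-\sqrt{\lambda_j}\to0$. Since $\Phi$ is even and Lipschitz continuous, $\Phi(\sqrt{\lambda_j})\to0$.
\end{proof}

\begin{example}
The condition in (a) holds if $\mu$ has a non-zero absolutely continuous part, by the Riemann--Lebesgue lemma. It fails if $\mu$ is finite and purely atomic, since $\Phi$ is then almost periodic with $\Phi(0)=0$. It holds for the Cantor measure on $[0,1]$, although $k'=0$ almost everywhere. Indeed, the Fourier transform of that measure has modulus $\prod_{j\ge1}|\cos(3^{-j}t)|$, and for $t\ge3\pi/4$ one of the factors is at most $2^{-1/2}$.
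\end{example}

In heterogeneous media the kernel stands between $C^*$ and $C$. This does not change the answer. We include a delay term for later use.

\begin{prop}\label{prop:div}
Let $k$ be a coercive kernel on $H_1$, let $\kappa\in\R$, $h>0$, and $m(z)=z^2+\kappa ze^{-hz}$. Then
\[
m(\partial_0)u+C^*(1-k*)Cu=f\qquad\text{and}\qquad m(\partial_0)v+(1-k*)CC^*v=g
\]
are either both exponentially stable or both not.
\end{prop}

\begin{proof}
Put $J=C^{-1}$, $B=J^*J$ and $Q=mB+N$. The two symbols are $C^*QC$ and $QB^{-1}$. Each is boundedly invertible exactly when $Q$ is; for the first, note that $1+mJN^{-1}J^*$ is invertible if and only if $1+mN^{-1}J^*J$ is. The inverses are $X=JQ^{-1}J^*$ and $BQ^{-1}$.

The following bounds refer to a half-plane $\C_{\Re>-\nu}$, on which $|m(z)|$ is comparable to $|z|^2$ for large $|z|$. By $mBQ^{-1}=1-NQ^{-1}$ and $mQ^{-1}B=1-Q^{-1}N$, the bounds
\[
\|Q^{-1}\|=O(\langle z\rangle),\qquad\|BQ^{-1}\|=O(\langle z\rangle^{-1}),\qquad\|Q^{-1}B\|=O(\langle z\rangle^{-1})
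\]
are equivalent. They imply $\|X\|=O(\langle z\rangle^{-1})$, because, with $r$ the spectral radius,
\[
\|X\|^2=r(X^*X)=r\big((Q^*)^{-1}BQ^{-1}B\big)\le\|BQ^{-1}\|\,\|Q^{-1}B\|.
\]
Conversely, let $\|X\|=O(\langle z\rangle^{-1})$. Coercivity gives $c|y|^2\le|\ip{y}{Qy}|+|m||Jy|^2$. Inserting $y=(Q^*)^{-1}J^*f$ shows $\|JQ^{-1}\|=\|(Q^*)^{-1}J^*\|=O(1)$. Inserting $y=Q^{-1}g$ then shows $\|Q^{-1}\|=O(\langle z\rangle)$. Proposition \ref{prop:res} completes the proof.
\end{proof}

\section{The wave equation with memory and delay}

We first add a delay to an arbitrary exponentially stable problem \eqref{eq:P}. Let $D:\C_{\Re>-\alpha}\to L(H)$ be bounded and analytic, and consider
\begin{equation}\label{eq:delay}
\big(P(\partial_0)+\kappa\tau_{-h}\partial_0D(\partial_0)\big)u=f\qquad(\kappa\in\R,\ h>0).
\end{equation}
Put $G(z)=zP(z)^{-1}D(z)$ and $G_h(z)=e^{-hz}G(z)$. Let $\mathcal B$ be the Banach algebra of bounded continuous functions $\i\R\to L(H)$, and let $\Sigma_h$ be the spectrum of $G_h$ in $\mathcal B$. It contains $0$, as $G(0)=0$. In $\mathcal B$, the elements $G$ and $G_h$ have the same spectral radius
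\begin{equation}\label{eq:r}
r(G)=\lim_{j\to\infty}\,\sup_{t\in\R}\|G(\i t)^j\|^{1/j}<\infty.
\end{equation}
We use the convention $1/0=\infty$.

\begin{thm}\label{thm:delay}
Let \eqref{eq:P} be exponentially stable.
\begin{enumerate}[(a)]
\item For fixed $h>0$, the largest $\kappa_0$ such that \eqref{eq:delay} is exponentially stable for all $|\kappa|<\kappa_0$ is
\[
\kappa_0(h)=1/\max\{|\zeta|\,|\,\zeta\in\Sigma_h\cap\R\}.
\]
\item Problem \eqref{eq:delay} is exponentially stable for every $h>0$ if and only if $|\kappa|<1/r(G)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mathcal A$ be the Banach algebra of bounded continuous functions $\C_{\Re\ge0}\to L(H)$ that are analytic in the interior. By the Phragm\'en--Lindel\"of principle it is a closed unital subalgebra of $\mathcal B$. With $S(z)=\kappa ze^{-hz}D(z)$, the operators $P+S$ and $1+\kappa G_h$ are boundedly invertible at the same points $z$, and
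\[
(P+S)^{-1}=(1+\kappa G_h)^{-1}P^{-1},\qquad(1+\kappa G_h)^{-1}=1-(P+S)^{-1}S.
\]
Moreover, $G_h$ is bounded on some $\C_{\Re>-\nu}$, so by Cauchy's estimates it is uniformly continuous on $\C_{\Re\geq-\nu/2}$. A bound for $(1+\kappa G_h)^{-1}$ on $\C_{\Re\ge0}$ thus extends to a larger half-plane. By Proposition \ref{prop:res}, problem \eqref{eq:delay} is therefore exponentially stable if and only if $1+\kappa G_h$ is invertible in $\mathcal A$.

(a) As for any closed unital subalgebra, $\partial\sigma_{\mathcal A}(G_h)\subseteq\Sigma_h\subseteq\sigma_{\mathcal A}(G_h)$. A real point of $\sigma_{\mathcal A}(G_h)$ of largest modulus is a boundary point, which proves the formula.

(b) Sufficiency follows from (a). Let $|\kappa|r(G)\ge1$. We claim that the spectrum of $G$ in $\mathcal B$ meets the circle $|\zeta|=1/|\kappa|$. Otherwise
\[
\Pi(t)=\frac1{2\pi\i}\oint_{|\zeta|=1/|\kappa|}(\zeta-G(\i t))^{-1}\d\zeta
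\]
is a norm-continuous family of projections with $\Pi(0)=1$. Non-zero projections have norm at least one, so $1-\Pi(t)=0$ for all $t$. Then the spectrum of $G$ lies inside the circle, which contradicts $|\kappa|r(G)\ge1$.

So there are $\zeta$ with $|\kappa\zeta|=1$ and $t_j\in\R$ with $\|(\zeta-G(\i t_j))^{-1}\|\to\infty$, where the norm is read as $\infty$ if the inverse does not exist. We may assume that $|t_j|\to\infty$ or $t_j\to t_*$; in the latter case $t_*\ne0$, since $G(0)=0$. In either case there is $h>0$ with $\kappa e^{-\i ht_j}\to-1/\zeta$ along a subsequence, by Lemma \ref{lem:phase} or by direct choice. Along it,
\[
\big\|1+\kappa G_h(\i t_j)-\zeta^{-1}(\zeta-G(\i t_j))\big\|\to0.
\]
Hence $1+\kappa G_h$ is not invertible in $\mathcal B$, and \eqref{eq:delay} is not exponentially stable for this $h$.
\end{proof}

Adding $\kappa\tau_{-h}\partial_0u$ to the left-hand side of \eqref{eq:volterra} corresponds to $D=N^{-1}$, so that
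\[
G(z)=z(z^2+N(z)C^*C)^{-1}.
\]
The best bound for $r(G)$ in terms of $k$ and a lower bound for $C^*C$ can be computed.

\begin{prop}\label{prop:sharp}
Let $\dim H=\infty$, let $k$ be coercive with {\rm(K1)} and {\rm(K2)}, and let $\delta>0$. Then the infimum of $1/r(G)$ over all $C$ with $C^*C\ge\delta$ equals
\[
\kappa_\sharp(\delta)=\inf\Big\{\frac1{|t|}\Big|\frac{\lambda}{\ip{x}{N(\i t)^{-1}x}}-t^2\Big|\;\Big|\;t\ne0,\ |x|=1,\ \lambda\ge\delta\Big\}.
\]
\end{prop}

\begin{proof}
By coercivity, $|\ip{x}{N(\i t)^{-1}x}|$ has a positive lower bound. Let $A=C^*C\ge\delta$ with $r(G)>0$, and let $\zeta$ be a spectral point of $G$ in $\mathcal B$ with $|\zeta|=r(G)$. The resolvent of $G$ is unbounded near $\zeta$. So there are $t_j\ne0$ and unit vectors $f_j$ with $G(\i t_j)f_j-\zeta f_j\to0$. The normalized vectors $x_j=G(\i t_j)f_j/|G(\i t_j)f_j|$ satisfy
\[
Ax_j=(t_j^2+\i t_j/\zeta)N(\i t_j)^{-1}x_j+o(|t_j|).
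\]
Taking the inner product with $x_j$ and putting $\lambda_j=\ip{x_j}{Ax_j}\ge\delta$, we find
\[
\frac{\lambda_j}{\ip{x_j}{N(\i t_j)^{-1}x_j}}-t_j^2=\frac{\i t_j}\zeta+o(|t_j|).
\]
Thus $\kappa_\sharp(\delta)\le1/r(G)$.

Conversely, let $t\ne0$, $|x|=1$, $\lambda>\delta$ and $\beta=\lambda/\ip{x}{N(\i t)^{-1}x}$. Lemma \ref{lem:rank} with $S=-\beta N(\i t)^{-1}$ gives $A\ge\delta$ with $N(\i t)Ax=\beta x$. For this $A$, the number $\i t/(\beta-t^2)$ is an eigenvalue of $G(\i t)$. Hence $1/r(G)\le|\beta-t^2|/|t|$.
\end{proof}

Now let $\Omega\subseteq\R^n$ be open and non-empty. Let $\grad_c$ be the gradient with domain $H_0^1(\Omega)$, and put $\dive=-\grad_c^*$ and $\Delta=\dive\grad_c$. We assume the Poincar\'e inequality, that is, $\lambda_1=\inf\sigma(-\Delta)>0$. Then $R(\grad_c)$ is closed. Let $\iota$ be its embedding into $L_2(\Omega)^n$. The operator $C=\iota^*\grad_c$ is boundedly invertible, with $-\dive=C^*\iota^*$ and $C^*C=-\Delta$. We collect our results for this case.

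\begin{thm}\label{thm:wave}
Let $k:\R_{\ge0}\to L(L_2(\Omega))$ be a coercive kernel with {\rm(K1)} and {\rm(K2)}. Put $G(z)=z(z^2-N(z)\Delta)^{-1}$ and $\kappa_*=1/r(G)>0$.
\begin{enumerate}[(a)]
\item Problem \eqref{eq:wave} is exponentially stable for every $h>0$ if and only if $|\kappa|<\kappa_*$. For fixed $h$ the optimal bound is $\kappa_0(h)$ from Theorem \ref{thm:delay}, and $\min_{h>0}\kappa_0(h)=\kappa_*$.
\item We have $\kappa_*\ge\kappa_\sharp(\lambda_1)$. If $k$ is scalar, then
\[
\kappa_*=\inf_{t\ne0,\ \lambda\in\sigma(-\Delta)}\frac{|\lambda N(\i t)-t^2|}{|t|}.
\]
\item Let $k$ instead take values in $L(L_2(\Omega)^n)$, with the same hypotheses. Then {\rm(a)} and {\rm(b)} hold for
\[
\partial_0^2u-\dive(1-k*)\grad_cu+\kappa\tau_{-h}\partial_0u=f,
\]
with $G(z)=z(z^2-\dive N(z)\grad_c)^{-1}$ and with $\kappa_\sharp$ formed from the kernel $\iota^*k\iota$.
\end{enumerate}
\end{thm}

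\begin{proof}
Part (a) follows from Theorems \ref{thm:kernel} and \ref{thm:delay}. The inequality in (b) is Proposition \ref{prop:sharp}. For scalar $k$ the operators $G(\i t)$ are normal, so $r(G)=\sup_t\|G(\i t)\|$, and the spectral theorem gives the formula.

For (c), note that $-\dive N\grad_c=C^*(\iota^*N\iota)C$. Coercivity, (K1) and (K2) are statements about $\ip{y}{K(z)y}$, so they pass to $\iota^*k\iota$. By Theorem \ref{thm:kernel} and Proposition \ref{prop:div} the problem is stable for $\kappa=0$, and Theorem \ref{thm:delay} applies with $D=1$. By Proposition \ref{prop:div} again, the thresholds are those of \eqref{eq:volterra} with kernel $\iota^*k\iota$ and spatial operator $CC^*$. Since $\sigma(CC^*)=\sigma(-\Delta)$, part (b) carries over.
\end{proof}

Commutativity is in general lost on passing from $k$ to $\iota^*k\iota$. The proof of (c) thus relies on its absence from Theorem \ref{thm:kernel}, even for kernels that act by multiplication with scalar functions on $\Omega$.

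\begin{rem}
For the scalar kernels of \cite{ANP}, which are locally absolutely continuous with $k'\in L_1$, we have
\[
0<\kappa_*\le k(0),\qquad\text{and}\qquad\kappa_*\to k(0)\quad\text{as }\lambda_1\to\infty.
\]
Indeed, $N(\i t)\to1$ and $t\Im N(\i t)\to k(0)$ as $|t|\to\infty$. For large $\lambda\in\sigma(-\Delta)$ choose $t>0$ with $t^2=\lambda\Re N(\i t)$. The quotient in (b) then equals $t\Im N(\i t)/\Re N(\i t)$, which gives the upper bound. On the other hand, that quotient is always at least $|t\Im N(\i t)|/|N(\i t)|$. For $|t|\le R$ it is also at least $(c\lambda_1-R^2)/R$, where $c$ is the coercivity constant. Letting first $\lambda_1$ and then $R$ tend to infinity proves the limit.
\end{rem}

\begin{thebibliography}{99}
\bibitem{ANP} F.~Alabau-Boussouira, S.~Nicaise, and C.~Pignotti. Exponential stability of the wave equation with memory and time delay. arXiv:1404.4456, 2014.
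\bibitem{BJ} C.~S. Ballantine and C.~R. Johnson. Accretive matrix products. \emph{Linear Multilinear Algebra}, 3:169--185, 1975.
\bibitem{Bomisso} G.~J.-M. Bomisso. Two-sided decay transfer and saturation in abstract second-order systems with completely monotone memory. arXiv:2612.06522, 2026.
\bibitem{CS} P.~Cannarsa and D.~Sforza. Integro-differential equations of hyperbolic type with positive definite kernels. \emph{J. Differ. Equations}, 250:4289--4335, 2011.
\bibitem{CL} J.~Chen and H.~A. Latchman. Frequency sweeping tests for stability independent of delay. \emph{IEEE Trans. Automat. Control}, 40:1640--1645, 1995.
\bibitem{CP} V.~V. Chepyzhov and V.~Pata. Some remarks on stability of semigroups arising from linear viscoelasticity. \emph{Asymptotic Anal.}, 46:251--273, 2006.
\bibitem{FL} M.~Fabrizio and B.~Lazzari. On the existence and the asymptotic stability of solutions for linearly viscoelastic solids. \emph{Arch. Ration. Mech. Anal.}, 116:139--152, 1991.
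\bibitem{Gagnon} L.~Gagnon. Note on the exponential stability of the viscoelastic wave equation. arXiv:2610.06281, 2026.
\bibitem{LRW} H.~Logemann, R.~Rebarber, and G.~Weiss. Conditions for robustness and nonrobustness of the stability of feedback systems with respect to small delays in the feedback loop. \emph{SIAM J. Control Optim.}, 34:572--600, 1996.
\bibitem{Pata} V.~Pata. Exponential stability in linear viscoelasticity with almost flat memory kernels. \emph{Commun. Pure Appl. Anal.}, 9:721--730, 2010.
\bibitem{Picard} R.~Picard. A structural observation for linear material laws in classical mathematical physics. \emph{Math. Methods Appl. Sci.}, 32:1768--1803, 2009.
\bibitem{Pruss} J.~Pr\"uss. Decay properties for the solutions of a partial differential equation with memory. \emph{Arch. Math.}, 92:158--173, 2009.
\bibitem{STW} C.~Seifert, S.~Trostorff, and M.~Waurick. \emph{Evolutionary Equations}. Oper. Theory Adv. Appl. 287. Birkh\"auser, 2022.
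\bibitem{T13} S.~Trostorff. Exponential stability for linear evolutionary equations. \emph{Asymptotic Anal.}, 85:179--197, 2013.
\bibitem{T15} S.~Trostorff. Exponential stability for second order evolutionary problems. \emph{J. Math. Anal. Appl.}, 429:1007--1032, 2015. Numbering as in arXiv:1408.0197.
\bibitem{T17} S.~Trostorff. \emph{Exponential Stability and Initial Value Problems for Evolutionary Equations}. Habilitation thesis, TU Dresden. arXiv:1707.00429.
\bibitem{W1} M.~Waurick. Exponential stability for Maxwell-type systems revisited. arXiv:2603.11999, 2026.
\bibitem{W2} M.~Waurick. Block operator matrix techniques for stability properties of hyperbolic equations. arXiv:2603.12005, 2026.
\bibitem{Weiss} G.~Weiss. Representation of shift-invariant operators on $L^2$ by $H^\infty$ transfer functions: an elementary proof, a generalization to $L^p$, and a counterexample for $L^\infty$. \emph{Math. Control Signals Syst.}, 4:193--203, 1991.
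\bibitem{Williams} J.~P. Williams. Spectra of products and numerical ranges. \emph{J. Math. Anal. Appl.}, 17:214--220, 1967.
\end{thebibliography}
\end{document}
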